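\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cost}{\operatorname{cost}}

\title{\bfseries Dominant root sequences of prescribed degree:\\ the optimal order of the rank}
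\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the least rank in which a
root-subgroup multiplication map can have a given generic degree.
In each of the types $A_n$, $B_n$, $C_n$ and $D_n$, every positive integer
up to $n^{cn^2}$ is the generic degree of a dominant root sequence, where
$c>0$ is an absolute constant, and no degree exceeds $(2n)^{n^2}$.
The least rank for degree $d$ therefore has order
$\sqrt{\log d/\log\log d}$. The previous bound, due to Chen, Li and Wei,
is linear in $d$. We also settle a question of Fang, Fourier and Littelmann
for each semisimple group: dominance implies birationality exactly when
all simple factors have type $A_1$, $A_2$ or $A_3$.
\end{abstract}

\section{Introduction}

Many toric degenerations of a flag variety start from a choice of rational
coordinates on its open cell. Fang, Fourier and Littelmann \cite{FFL}
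obtain such coordinates by multiplying root subgroups in a prescribed
order. Their construction covers the string degenerations of
\cite{Caldero,AB} as well as degenerations of PBW type. It needs the
multiplication map to be birational, whereas their criterion
\cite[Lemma~2]{FFL} detects only dominance. They asked whether the two
properties are equivalent \cite[Remark~1]{FFL}.

Chen, Li and Wei \cite{CLW} showed that they are not. Using flags in quiver
representations, they realized each multinomial coefficient
$r!/(r_1!\cdots r_s!)$ as a generic degree in type $A_{3r-1}$. This gives
every degree $d\ge2$ in type $A_{3d-1}$ and in types $B_{3d}$, $C_{3d}$,
$D_{3d}$, and degree $2$ in type $E$. They point out that special degrees
occur in smaller rank \cite[Remark~4.3]{CLW}. For a prime $d$, however,
their theorem needs rank $3d-1$, and the largest degree it gives in rank
$n$ is $\exp(O(n\log n))$. It also leaves the question of \cite{FFL} open
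for the groups without a Levi subgroup of type $A_5$.

In this paper, we find the true order of the rank needed for each degree,
and we answer the question of \cite{FFL} for all the remaining groups.

Let $G$ be a connected complex semisimple group with maximal torus $T$,
root system $\Phi$ and positive roots $\Phi^+$, and put $N=|\Phi^+|$.
The root subgroups $x_{-\beta}:\mathbb G_a\to G$, $\beta\in\Phi^+$,
generate a maximal unipotent subgroup $U^-$. A sequence
$S=(\beta_1,\ldots,\beta_N)$ of positive roots, not necessarily distinct,
defines
\[
\pi_S:\A^N\longrightarrow U^-,\qquad
(t_1,\ldots,t_N)\longmapsto x_{-\beta_1}(t_1)\cdots x_{-\beta_N}(t_N).
\]
We call $S$ \emph{dominant} or \emph{birational} if $\pi_S$ has that
property, and we write $\D(\Phi)$ for the set of generic degrees
$\deg\pi_S$ of dominant sequences. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for $\Phi$ of type $A_n$,
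$B_n$, $C_n$ or $D_n$,
\[
\{d\in\mathbb Z:1\le d\le n^{cn^2}\}\ \subseteq\ \D(\Phi)\ \subseteq\
\{d\in\mathbb Z:1\le d\le(2n)^{n^2}\}.
\]
Consequently, in each of the four series, the least rank admitting a
dominant root sequence of generic degree exactly $d$ is
\[
\Theta\Bigl(\sqrt{\log d/\log\log d}\Bigr)
\]
as $d\to\infty$ through all integers.
\end{theorem}

The second result concerns the smallest ranks.

\begin{theorem}\label{thm:classification}
Every dominant root sequence of $G$ is birational if and only if every
simple factor of $G$ has type $A_1$, $A_2$ or $A_3$.
\end{theorem}

For example, if $\alpha$ and $\beta$ are the long and the short simple root
of $B_2$, then $(\beta,\alpha,\alpha+\beta,\beta)$ has degree $2$. In type
$A_4$, with $[i,j]=\alpha_i+\cdots+\alpha_j$, so does
\begin{equation}\label{eq:A4}
\bigl(\alpha_1,[2,4],\alpha_2,\alpha_1,\alpha_3,\alpha_2,\alpha_4,[1,3],
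\alpha_3,\alpha_4\bigr).
\end{equation}

The upper bound in Theorem~\ref{thm:main} follows from B\'ezout's theorem.
For the lower bound, we first degenerate a product of elementary matrices
to a monomial map of very large degree. This estimates a generic degree
without computing it. The key step is to turn the estimate into a curve
carrying two functions whose degrees are large and differ by exactly one.
Because these degrees are coprime, every prescribed degree can be assembled
from them.

Several combinatorial ideas are borrowed. The graph in
Lemma~\ref{lem:paths} is a weighted form of Hesse's alternation product
\cite{Hesse}. Its large minor is found by the trace argument of Chazelle
and Lvov \cite{CL}, which was applied to shortest paths in \cite{BDG}.
The use of antipodal pairs in subcubes in Proposition~\ref{prop:schedule}
is adapted from Alon, Moitra and Sudakov \cite{AMS}. The final count of
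additions is Straus's method \cite{Straus}.

The paper has four further sections. Section~\ref{sec:paths} constructs
products of elementary matrices that give equations with many isolated
solutions. Section~\ref{sec:realization} realizes sparse systems of
equations by root sequences. Section~\ref{sec:degree} builds a system of
any given degree and proves Theorem~\ref{thm:main}.
Section~\ref{sec:small} proves Theorem~\ref{thm:classification}.
All implied constants are absolute.

\section{Shortest paths and isolated solutions}\label{sec:paths}

In this section, we collect some facts on degrees and then construct the
products that are the source of large degrees. A rational map between
irreducible varieties of equal dimension is given degree $0$ if it is not
dominant.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[\rm(1)] Let $f$ be a morphism from an open subset of $\A^k$ to
$\A^k$. Each fiber of $f$ has at most $\deg f$ isolated points. If
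$f_\omega:\A^k\dashrightarrow\A^k$ depends rationally on parameters
$\omega$, then its degree over $\C(\omega)$ is at least the degree of any
specialization that is defined.
\item[\rm(2)] On an irreducible closed subvariety $\cZ\subseteq\A^M$,
polynomials of degrees at most $d_1,\ldots,d_l$, where $d_i\ge1$, have at
most $d_1\cdots d_l\deg\cZ$ isolated common zeros.
\item[\rm(3)] If $\dim\cZ=k$, then
$\deg\cZ\le\sum_{|I|=k}\deg(\pr_I|_{\cZ})$, where the $\pr_I$ are the
coordinate projections to $\A^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ sends each classical neighborhood of an isolated point of a
fiber onto a neighborhood of its image. Hence all nearby fibers have at
least as many points. Applying this to
$(\omega,t)\mapsto(\omega,f_\omega(t))$ completes (1). Part (2) is the
B\'ezout inequality \cite[Section~12.3]{Fulton}.

For (3), a general affine subspace of codimension $k$ meets $\cZ$ in
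$\deg\cZ$ isolated points. Its closure in $(\mathbb P^1)^M$ has class
$\sum_{|I|=k}\prod_{i\in I}H_i$, where $H_i$ is the pullback of a point
from the $i$th factor. The sum in (3) is therefore the intersection number
of the two closures. This number bounds the number of isolated intersection
points, because the tangent bundle of $(\mathbb P^1)^M$ is globally
generated \cite[Section~12.2]{Fulton}.
\end{proof}

The upper bound in Theorem~\ref{thm:main} follows at once. Take coordinates
on $U^-$ from an ordered product of all root subgroups. By
$T$-equivariance, the $\beta$-coordinate of $\pi_S$ has weight $\beta$ when
$t_i$ has weight $\beta_i$, so its degree is at most $\hgt\beta$. In
classical type of rank $n$ this gives
\begin{equation}\label{eq:upper}
\deg\pi_S\le\prod_{\beta\in\Phi^+}\hgt\beta\le(2n)^{n^2}.
\end{equation}

Now let $L=2^\lambda$ with $\lambda\ge1$. We define a directed graph $\cN$
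with layers $0,\ldots,2L$, each a copy of $(\mathbb Z/L^2\mathbb Z)^2$.
Every vertex outside the last layer has $L$ edges to the next layer. From
an even layer, they translate by $(a,0)$ and have \emph{cost} $a^2$, where
$0\le a<L$. From an odd layer, they translate by $(0,b)$ and have cost
$b^2$, where $0\le b<L$. A path from the first layer to the last is
\emph{straight} if it uses only one value of $a$ and one value of $b$.
There are $2L^6$ edges and $L^6$ straight paths.

\begin{lemma}\label{lem:paths}
Each straight path costs less than $2L^3$ and is the unique cheapest path
between its ends. The incidence matrix of straight paths and edges has a
minor $\Delta$ with $\Delta^2\ge(L^{1/6}/8)^{L^6}$.
\end{lemma}

\begin{proof}
The bound on the cost is clear. Along any path, the sum of the $a$'s and
the sum of the $b$'s lie in $[0,L^2)$, so the ends determine them. Strict
convexity of the square gives uniqueness.

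Each edge lies on exactly $L$ straight paths. Two distinct edges lie on at
most one. Indeed, edges leaving layers of different parity display both
$a$ and $b$. Edges leaving the layers $2l<2l'$ display $a$ and the residue
of $(l'-l)b$ modulo $L^2$, which determines $b$. Odd layers are treated in
the same way.

Let $M$ be the incidence matrix, with $P=L^6$ rows, and let
$H=MM^{\mathsf T}$. We have shown that
\[
\tr H=2LP,\qquad \tr H^2=P\bigl(4L^2+2L(L-1)\bigr)\le6L^2P.
\]
Let $\kappa$ be the number of eigenvalues of $H$ that are at least $L$.
Their sum is at least $LP$, so $\kappa\ge P/6$ by the Cauchy--Schwarz
inequality. By the Cauchy--Binet formula, the squares of the
$\kappa\times\kappa$ minors of $M$ add up to the $\kappa$th elementary
symmetric function of the eigenvalues, which is at least $L^\kappa$. There
are at most $2^{3P}$ minors, and the bound follows.
\end{proof}

A \emph{round} on $\{1,\ldots,v\}$ is a set of pairs $(i,j)$ with $i<j$,
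such that the \emph{tails} $i$ are distinct and no tail is also a
\emph{head} $j$. A \emph{schedule} of width $v$ and depth $m$ is a sequence
of $m$ such rounds. We attach a variable $t_{i\tau}$ to the pair $(i,j)$ of
round $\tau$, and set
\[
B_\tau=I+\sum_{(i,j)\text{ in round }\tau}t_{i\tau}E_{ij},\qquad
A_\tau=B_1\cdots B_\tau.
\]
Then $B_\tau$ is the product of the commuting matrices $I+t_{i\tau}E_{ij}$,
and $B_\tau^{-1}=2I-B_\tau$. We call $V$ \emph{admissible} if it is a power
of $2^{12}$.

\begin{proposition}\label{prop:schedule}
For every large admissible $V$, there are a schedule of width and depth
$O(V)$, and a system of affine-linear equations in the variables $t$ and
the entries of $A_m(t)$, with at least $V^{V^2/300}$ isolated solutions
$t$.
\end{proposition}

\begin{proof}
Write $V=L^{12}=2^s$ with $L=2^\lambda$. In $\cN$, replace the $L$ edges
leaving each vertex by a binary tree of depth $\lambda$ whose leaves are
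their heads. We identify the last edges of this tree with the old edges,
costs included. Each vertex of the last layer is the end of $L^2$ straight
paths. Attach to it a binary tree of depth $2\lambda$, and label the leaves
by these paths. All the other new edges have cost $0$. The result is a
layered graph with $O(L^6)$ vertices and out-degrees at most $2$. Take
$L^6$ disjoint copies of it, which contain $V$ straight paths altogether.
Add a first layer of \emph{sources} and a last layer of \emph{sinks}, both
indexed by $\mathbb F_2^s$. Number the $O(V)$ vertices layer by layer.

Let $\delta_1,\ldots,\delta_r$ be the vectors of $\mathbb F_2^s$ of Hamming
weight $|\delta_\mu|\ge s/2$, so that $V/2\le r\le V$. For each $\mu$,
choose a coordinate subspace $W_\mu$ of dimension $s/2$ supported within
the support of $\delta_\mu$. Choose also a bijection $\gamma_\mu$ from
$\mathbb F_2^s$ to the set of all straight paths, taking each coset of
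$W_\mu$ onto the paths of one copy. Let $\cN_\mu$ consist of the copies and
of the following edges, for each $x\in\mathbb F_2^s$:
\begin{itemize}
\item an edge from the source $x$ to the start of $\gamma_\mu(x)$, of cost
$\kappa_1|\delta_\mu|-\kappa_2\mu$;
\item an edge from the leaf labeled $\gamma_\mu(x)$ to the sink
$x+\delta_\mu$, of cost $\kappa_2\mu$.
\end{itemize}
Here $\kappa_1=2L^3$ and $\kappa_2=(s+1)\kappa_1$.

We schedule the edges of $\cN_\mu$ that leave layer $l$ at time $2\mu+l$.
At any one time, tails and heads lie in layers of opposite parity, and each
vertex is the tail of at most two edges. Two rounds therefore suffice for
each time, and the depth is $O(V)$. For a source $x$ and a sink $z$, the
entry $(A_m)_{xz}$ is a sum of monomials, one for each path from $x$ to $z$
whose edges are scheduled at increasing times. These are the paths whose
successive edges come from $\cN_{\mu_0},\cN_{\mu_1},\ldots$ with
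$\mu_0\le\mu_1\le\cdots$.

Suppose that $z=x+\delta_\mu$. We claim that the path in $\cN_\mu$ through
$\gamma_\mu(x)$ is the unique cheapest of these paths. Its cost $c_{xz}$ is
less than $\kappa_1(|\delta_\mu|+1)\le\kappa_2$. A path on which the index
$\mu_l$ changes costs at least $\kappa_2$. If a path lies in $\cN_{\mu'}$
with $\mu'\ne\mu$, then $\delta_\mu\in\delta_{\mu'}+W_{\mu'}$. The support
of $\delta_\mu$ is then properly contained in that of $\delta_{\mu'}$, so
the path costs at least $\kappa_1(|\delta_\mu|+1)$. Paths in $\cN_\mu$ are
covered by Lemma~\ref{lem:paths}. This proves the claim.

In each copy and for each $\mu$, select the straight paths and the edges
that index the minor $\Delta$. Let $\varepsilon\ne0$. Impose
$t_e=\varepsilon^{\cost(e)}$ for each unselected edge $e$. For each
selected path $\gamma_\mu(x)$, impose $(A_m)_{xz}=\varepsilon^{c_{xz}}$,
where $z=x+\delta_\mu$. On the selected edges, write
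$t_e=\varepsilon^{\cost(e)}w_e$. By the claim, the equations become
\[
\prod_{e\in\gamma_\mu(x)\text{ selected}}w_e
+\varepsilon\cdot(\text{a polynomial in $\varepsilon$ and $w$})=1.
\]
At $\varepsilon=0$, these are $rL^6$ independent square monomial systems.
Each has $|\Delta|$ solutions in the torus, all nondegenerate. By the
implicit function theorem, there are at least $|\Delta|^{rL^6}$ isolated
solutions for small $\varepsilon\ne0$. Finally,
$rL^6\log|\Delta|\ge\frac1{288}V^2\log V-O(V^2)$.
\end{proof}

\section{Root-subgroup realization of sparse systems}\label{sec:realization}

In this section, we introduce a class of polynomial systems, and we show
that a system of size $\sigma$ is realized by a root sequence in rank
$O(\sqrt\sigma)$. We begin with a slight extension of
\cite[Lemma~4.1]{CLW}. For a closed set of roots $\Psi\subseteq\Phi^+$, let
$U_\Psi\subseteq U^-$ be the corresponding subgroup.

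\begin{lemma}\label{lem:completion}
Let $\Psi_0\subseteq\Psi$ be a set of roots whose root subgroups are
central in $U_\Psi$. If a sequence in $\Psi$ of length
$|\Psi\setminus\Psi_0|$ gives a map of degree $d\ge1$ to
$U_\Psi/U_{\Psi_0}$, then $d\in\D(\Phi)$. In particular,
$\D(\Phi')\subseteq\D(\Phi)$ for every Levi subsystem $\Phi'$.
\end{lemma}

\begin{proof}
The root subgroups of $U_\Psi$, or of $U^-$, multiplied in any order,
parametrize that group isomorphically \cite[Section~14.4]{Borel}. Appending
the roots of $\Psi_0$ thus gives a map of degree $d$ to $U_\Psi$. Appending
the roots of $\Phi^+\setminus\Psi$ then gives one to $U^-$.
\end{proof}

In type $A$, we identify $U^-$ with the upper unitriangular group by the
inverse transpose. A root sequence becomes a \emph{word} in \emph{letters}
$(i,j)$ with $i<j$. An occurrence of $(i,j)$ stands for $I+tE_{ij}$, and
its variable $t$ is called its \emph{value}.

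Divide the indices into three intervals $X<Y<Z$, and consider a word with
letters in $X\times Y$, $Y\times Y$ and $Y\times Z$. Its product has the
form
\begin{equation}\label{eq:blocks}
\begin{pmatrix}I&P&R\\0&A&Q\\0&0&I\end{pmatrix}.
\end{equation}
At a given position of the word, let $A'$ be the product of the preceding
letters in $Y\times Y$. To a letter $(x,y)$ of value $a$ in this position,
attach the row vector $a\,e_y^{\mathsf T}A'^{-1}$. To a letter $(y,z)$ of
value $b$, attach the column vector $b\,A'e_y$. Let $p_x$ be the sum of the
row vectors at $x$, and $q_z$ the sum of the column vectors at $z$.
Expanding the product shows that the rows of $P$ are the $p_xA$, that the
columns of $Q$ are the $q_z$, and that
\begin{equation}\label{eq:R}
R_{xz}=\sum(\text{row vector at }x)\cdot(\text{later column vector at }z).
\end{equation}

We call such a word a \emph{gadget} if the following hold:
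\begin{enumerate}
\item[(G1)] the entries of $P$ and $Q$, together with some specified
values, are algebraically independent generators of the field generated by
all values;
\item[(G2)] $A$ is a rational function of $Q$.
\end{enumerate}
The specified values are the \emph{unknowns} of the gadget. The entries of
$P$ and $Q$ are its \emph{constants}, and the entries of $R$ are its
\emph{outputs}.

\begin{example}\label{ex:gate}
Let $Y=\{y\}$, $X'\subseteq X$ and $Z'\subseteq Z$. Write first the letters
$(y,z)$ for $z\in Z'$, then all $(x,y)$ with values $a_x$, then all $(y,z)$
with values $b_z$, and finally $(x,y)$ for $x\in X'$. We call this gadget a
\emph{gate}. Its outputs are $R_{xz}=a_xb_z$. The $a_x$ with $x\in X'$ and
the $b_z$ with $z\in Z'$ are its unknowns, and the other $a_x$, $b_z$ are
constants. The \emph{product gate} has $|X|=|Z|=2$ and $|X'|=|Z'|=1$. Its
outputs are $ab$, $ac$, $c'b$, $c'c$, with unknowns $a,b$ and constants
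$c,c'$.
\end{example}

The next gadget, which we call the \emph{box}, carries the large degree.

\begin{proposition}\label{prop:box}
For every large admissible $V$, there is a gadget with
$|X|,|Y|,|Z|=O(V)$ and $k=O(V^2)$ unknowns $t$, having two lists of outputs
$f=(f_1,\ldots,f_k)$ and $g=(g_1,\ldots,g_k)$ with the following property.
Over $\C(P,Q)$, both are polynomial maps in $t$, the map $f$ is birational,
and $\deg g\ge V^{V^2/400}$.
\end{proposition}

\begin{proof}
\emph{The word.} Take the schedule of Proposition~\ref{prop:schedule}, of
width $v$ and depth $m$, and regard the rounds outside $[1,m]$ as empty.
Let $Y=\{1,\ldots,v\}$ and
\begin{align*}
X&=\{x_l:1-v\le l<m\}\cup\{x'_i:i\in Y\},\\
Z&=\{z_\tau^-,z_\tau,z_\tau^+:1\le\tau\le m\}\cup\{z'_j,z''_j:j\in Y\}.
\end{align*}
For $\tau=2-v,\ldots,m+v-1$ in turn, write the following \emph{stage},
omitting letters with an undefined index:
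\begin{enumerate}
\item[(a)] $(i,z_\tau^-)$ for all $i\in Y$, and $(i,z_\tau)$ for the tails
$i$ of round $\tau$;
\item[(b)] $(x_{\tau-i},i)$ for all $i\in Y$;
\item[(c)] $(i,z_\tau^+)$ for all $i\in Y$;
\item[(d)] the pairs of round $\tau$, with values $t_{i\tau}$;
\item[(e)] $(j,z_\tau)$ for all $j\in Y$ that are not tails of round
$\tau$.
\end{enumerate}
After the last stage, write all $(i,z'_j)$ with $i\ne j$, then all
$(x'_i,j)$, and then all $(j,z'_j)$. Finish with each pair $i<j$ of $Y$
once, followed by all $(i,z''_j)$ with $i\ge j$.

Each $x\in X$, and each $z\in Z$ other than the $z''_j$, has exactly one
letter for each element of $Y$. The vector $p_x$ or $q_z$ is obtained from
the values of these letters by a unitriangular matrix over $\C[t]$. The
final pairs of $Y$ make $A$ an arbitrary upper unitriangular matrix. The
columns $z''_j$ of $Q$ form $A\Lambda$, where $\Lambda$ is an arbitrary
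lower triangular matrix. By Gauss decomposition,
$(A,\Lambda)\mapsto A\Lambda$ is birational onto the space of $v\times v$
matrices. Hence the word is a gadget with unknowns $t$. From now on we
ignore the columns $z''_j$. The remaining outputs are polynomials in $t$
and in the entries of the $p_x$ and $q_z$, and these entries belong to a
set of independent generators of $\C(P,Q)$.

\emph{The list $f$.} Let $(i,j)$ belong to round $\tau$, and put
$x=x_{\tau-i}$. Let $a_{i\tau}$ be the value of the letter $(x,i)$, and let
$p^<$ be the sum of the row vectors at $x$ from the stages before $\tau$.
These come from the letters $(x,i')$ with $i'<i$. By unitriangularity,
$a_{i\tau}$ and $p^<$ depend only on $p_x$ and on the variables of the
rounds before $\tau$. Moreover, $a_{i\tau}$ is a linear form in $p_x$ in
which $(p_x)_i$ has coefficient $1$. Formula \eqref{eq:R} gives
\begin{equation}\label{eq:outputs}
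\begin{aligned}
R_{xz_\tau^-}&=p^<q_{z_\tau^-},\\
R_{xz_\tau^+}&=p^<q_{z_\tau^+}
 +a_{i\tau}\,(A_{\tau-1}^{-1}q_{z_\tau^+})_i,\\
R_{xz_\tau}&=p^<q_{z_\tau}
 +a_{i\tau}t_{i\tau}\,(A_{\tau-1}^{-1}q_{z_\tau})_j.
\end{aligned}
\end{equation}
To check the last line, note that $A_\tau e_l=A_{\tau-1}e_l$ for every tail
$l$. The values of the letters at $z_\tau$ therefore form the vector
$b=A_\tau^{-1}q_{z_\tau}$. The letter $(x,i)$ precedes only those in (e),
so it contributes $a_{i\tau}t_{i\tau}b_j$. Since $j$ is not a tail,
$b_j=(A_{\tau-1}^{-1}q_{z_\tau})_j$.

Let $f$ be the list of the outputs $R_{x_{\tau-i}z_\tau}$, one for each
$t_{i\tau}$. The last line of \eqref{eq:outputs} can be solved for $t$
round by round, so $f$ is birational.

\emph{The list $g$.} Let $\Gamma$ be the set of isolated solutions in
Proposition~\ref{prop:schedule}. We specialize the constants. First put
$p_{x'_i}=e_i^{\mathsf T}$ and $q_{z'_j}=e_j$, so that
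\[
R_{x'_iz'_j}=(p_{x'_i}A_m)_j\,(A_m^{-1}q_{z'_j})_j=(A_m)_{ij}.
\]
Next give all $q_{z_\tau}$ and $q_{z_\tau^\pm}$ a common value $q$, and put
$u(\tau)=A_\tau^{-1}q$. Choose $q$ and the $p_{x_l}$ so that no $u_i(\tau)$
and no $a_{i\tau}$ vanishes at a point of $\Gamma$. We then have $u(0)=q$
and
\begin{equation}\label{eq:recursion}
\begin{aligned}
R_{xz_\tau^+}-R_{xz_\tau^-}&=a_{i\tau}\,u_i(\tau-1),\\
R_{xz_\tau}-R_{xz_\tau^-}&=a_{i\tau}t_{i\tau}\,u_j(\tau-1),\\
u(\tau)&=(2I-B_\tau)\,u(\tau-1).
\end{aligned}
\end{equation}

The specialized outputs define a map $R:\A^k\to\A^M$ with $M=O(V^2)$. Let
$\cZ$ be the closure of its image. Solved in order, the equations
\eqref{eq:recursion} express $a$, $t$ and $u$ as rational functions of the
outputs, regular at $R(\Gamma)$. Thus $R$ is birational onto $\cZ$, and its
inverse is regular at $R(\Gamma)$.

Now treat $a$, $t$ and $u$ as independent coordinates. On the product of
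$\cZ$ with their affine space, impose \eqref{eq:recursion} with $u(0)=q$.
Impose also the linear equations of Proposition~\ref{prop:schedule}, with
$R_{x'_iz'_j}$ in place of $(A_m)_{ij}$. Each $\gamma\in\Gamma$ gives a
solution, and this solution is isolated. Indeed, the $\cZ$-component of a
nearby solution is $R(t)$ by the preceding paragraph. This forces
$t=\gamma$, and then $a$ and $u$ are determined. There are $O(V^2)$
nonlinear equations, each of degree at most $3$. By
Lemma~\ref{lem:standard}(2) and (3),
\[
V^{V^2/300}\le3^{O(V^2)}\deg\cZ
\le3^{O(V^2)}\,2^M\max_{|I|=k}\deg(\pr_I\circ R).
\]
Let $g$ be the list of outputs indexed by a maximizing $I$. By
Lemma~\ref{lem:standard}(1), its degree before specialization is at least
as large.
\end{proof}

Fix $V$ and the corresponding box. A \emph{system} consists of finitely
many boxes and product gates, finitely many further unknowns $u_j$, called
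\emph{linear unknowns}, and a finite list of expressions
\[
F_e=R_e+\sum_{j\in J_e}c_{ej}u_j,
\]
called \emph{equations}. Here $R_e$ is zero or an output, and no output is
used twice. The $c_{ej}$ are new indeterminates, which we count among the
constants. We require the constants and the equations to be algebraically
independent. Let $K$ be the field that they generate over $\C$, and let
$\F\supseteq K$ be the field generated by the constants and all unknowns.
Thus $\F/K$ describes the solutions when the constants and the $F_e$ take
general values.

The \emph{dimension} of the system is the transcendence degree of $\F/K$.
Its \emph{size} is the total number of equations, coefficients $c_{ej}$ and
product gates, plus $V^2$ for each box. A modification of a system is
\emph{neutral} if, up to isomorphism, it replaces $\F/K$ by
$\F(\omega)/K(\omega)$ for some new indeterminates $\omega$.

\begin{proposition}\label{prop:realization}
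If a system has dimension $0$ and size $\sigma\ge1$, then
$[\F:K]\in\D(A_n)$ for some $n=O(\sqrt\sigma)$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounding the incidences.} If a linear unknown $u$ occurs more
than three times, replace two of its occurrences by a new unknown $u'$, and
add the equation $cu+c'u'$. If an equation has more than three linear
terms, write it as $F'+F''$, where $F''$ consists of two of these terms.
Replace it by $F'+cw$ and $F''+c'w$, with a new unknown $w$. In both cases,
the last equation can be used to eliminate the new unknown. We then recover
the old system, except that two coefficients are multiplied by $-c/c'$ and
that some equations are shifted by functions of the constants and the
eliminated equation. So these modifications are neutral. After $O(\sigma)$
of them, each linear unknown occurs at most three times, and each equation
has at most three linear terms.

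\emph{Step 2: placing the system in an array.} Put
$h=\lceil\sqrt\sigma\,\rceil$. If there are boxes, then $V\le h$, and there
are at most $\nu^2$ of them, where $\nu=\lceil h/V\rceil$. Arrange their
output matrices as blocks of a $\nu\times\nu$ block array. Give the box in
position $(a,b)$ the \emph{color} $a+b\bmod\nu$. On further rows and
columns, arrange the outputs of the product gates in an $h\times h$ block
array. On still further rows and columns, give each equation with $R_e=0$
one cell of a square array. Every other equation receives the cell of
$R_e$. The whole array has $O(h)$ rows and columns, and different equations
have different cells.

Each row involves $O(h)$ linear unknowns, and each linear unknown occurs in
at most three rows. Add $O(h)$ new columns. Greedily assign one of them,
$z_j$, to each $u_j$, so that unknowns occurring in a common row receive
different columns. For each row $x$ in which $u_j$ occurs, replace $u_j$ in
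that row by a new unknown $u_{jx}$, and put the new equation
$c_{jx}u_{jx}+c'_{jx}u_j$ in the cell $(x,z_j)$. As in Step~1, this is
neutral.

The terms containing $u_{jx}$ are now the outputs of a gate with one row
and at most four columns. The terms containing $u_j$ are the outputs of a
gate with one column and at most three rows. We add these gates to the
array; their remaining constants are just new indeterminates. Every
equation is then the sum of all outputs lying in its cell. Each cell is
covered by at most four gates, so each gate shares a row or a column with
$O(h)$ others. We can therefore color all gates with $O(h)$ new colors, so
that gadgets of the same color have disjoint rows and disjoint columns.

\emph{Step 3: the word.} Let $X$ and $Z$ be the sets of rows and columns of
the array. Give each color its own interval of middle indices, of the
length required by its gadgets, and let $Y$ be the union of these
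intervals. Then $|X|+|Y|+|Z|=O(h)$. For each color, write its gadgets
$1,\ldots,l$ in succession, followed by each pair of its interval once.
Concatenate the words of all colors.

Fix a color. Let $P_\mu,A_\mu,Q_\mu,R_\mu$ be the blocks \eqref{eq:blocks}
of its $\mu$th gadget, and let $X_\mu$ and $Z_\mu$ be the rows and columns
of this gadget. Let $A_{l+1}$ be the product of the final pairs. The
nonzero blocks of the total product that meet the interval of this color
are
\[
P_\mu A_{\mu+1}\cdots A_{l+1},\qquad A_1\cdots A_{l+1},\qquad
A_1\cdots A_{\mu-1}Q_\mu.
\]
By (G2) and induction on $\mu$, their entries generate the same field as
those of the $P_\mu$, the $Q_\mu$ and $A_{l+1}$. The contributions of the
colors to the $X\times Z$ block add up. Our color contributes $R_\mu$ on
$X_\mu\times Z_\mu$, and $P_\mu A_{\mu+1}\cdots A_{\mu'-1}Q_{\mu'}$ on
$X_\mu\times Z_{\mu'}$ for $\mu<\mu'$. The latter matrices depend only on
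the constants. Hence the entry in the cell of an equation is that equation
plus a function of the constants.

Let $\Psi$ consist of $X\times Z$ and of the positions above the diagonal
in the displayed blocks, for all colors. This set of roots is closed. Let
$\Psi_0\subseteq X\times Z$ be the set of cells without an equation. We
have shown that the word gives a dominant map to $U_\Psi/U_{\Psi_0}$, whose
field extension is obtained from $\F/K$ by adjoining indeterminates to both
fields. Lemma~\ref{lem:completion} completes the proof.
\end{proof}

\section{Prescribing the degree}\label{sec:degree}

In this section, we compute with systems of dimension $1$ and prove
Theorem~\ref{thm:main}. We use two neutral operations, each of which
produces a new linear unknown $w$.

\begin{itemize}
\item[(L)] Let $u_1,\ldots,u_l$ be linear unknowns, and let $R$ be zero or
an unused output. Add the equation $R+\sum c_ju_j+cw$. Then $w$ is an
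affine combination of $R,u_1,\ldots,u_l$ whose coefficients are new
independent indeterminates. The size grows by $O(l+1)$.
\item[(M)] Let $u$ be a linear unknown. Add a product gate and the
equations $ab$, $ac+c_1u$ and $c'b+c_2w$. Solving for $a$, $b$ and $w$ in
turn gives $w=\omega_0+\omega_1/(u-\omega_2)$, with new independent
indeterminates $\omega_i$. The size grows by $O(1)$.
\end{itemize}

Consider a system of dimension $1$. For $u\in\F$ transcendental over $K$,
put $\deg u=[\F:K(u)]$. Neutral operations do not change this number. When
the generators of $K$ take general complex values, the solutions form a
curve, possibly reducible. The number $\deg u$ counts the poles of $u$,
with multiplicity, on the smooth completion of this curve. If $u$ is a
linear unknown, then adding the equation $cu$ gives a system of dimension
$0$. Proposition~\ref{prop:realization} thus shows that, for a system of
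size $\sigma$,
\begin{equation}\label{eq:closing}
\deg u\in\D(A_n)\quad\text{for some }n=O(\sqrt{\sigma+1}).
\end{equation}

\begin{lemma}\label{lem:arithmetic}
Consider systems of dimension $1$, and linear unknowns that are
transcendental over $K$.
\begin{enumerate}
\item[\rm(1)] Given $u$ and $u'$ in one system, possibly equal, neutral
operations of size $O(1)$ produce a linear unknown of degree
$\deg u+\deg u'$.
\item[\rm(2)] Let $u$ and $\varphi$ belong to two disjoint systems. Their
union, with the additional equation $cu+c'\varphi$, has dimension $1$. In
it, the degrees from the first system are multiplied by $\deg\varphi$, and
those from the second by $\deg u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Applying (M) to $u$ gives a function of the same degree that has no
pole in common with $u'$. Combine it with $u'$ by (L).

(2) Let $\F/K$ and $\F'/K'$ be the two extensions. Put $h=cu+c'\varphi$ and
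$K''=K'(c,c')$. The generators of $K''(h)$ are algebraically independent
over $\F$, and $\F K''(h)=\F K''(\varphi)$. Let $w\in\F$ be transcendental
over $K$. The two steps of the tower
\[
K(w)K''(h)\subseteq\F K''(h)\subseteq\F\F'(c,c')
\]
then have degrees $\deg w$ and $\deg\varphi$. The statement for the second
system follows by symmetry.
\end{proof}

We do not know the exact degree of the map $g$ in
Proposition~\ref{prop:box}. The birational map $f$ nevertheless lets us
extract exact information from the box.

\begin{proposition}\label{prop:consecutive}
For every large admissible $V$, there is a system of dimension $1$ and size
$O(V^2)$ with linear unknowns $\varphi$ and $\psi$ such that
\[
\deg\psi=\deg\varphi+1\ge V^{V^2/400}.
\]
\end{proposition}

\begin{proof}
Start with one box, and apply (L) with $l=0$ once to each output that
occurs in $f$ or $g$. Let $\eta_i$ be the resulting affine function of
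$g_i$. Apply (M) to the affine function of $f_i$, and call the result
$\xi_i$. Add a new linear unknown $\zeta$ and the equations
\begin{equation}\label{eq:homotopy}
h_i=a_i\xi_i+b_i\eta_i+c_i\zeta\qquad(1\le i\le k),
\end{equation}
with new constants $a_i,b_i,c_i$. Specializing to $a_i=0$ and $b_i=1$, we
see from Lemma~\ref{lem:standard}(1) that the map
$t\mapsto(a_i\xi_i+b_i\eta_i)_i$ has degree at least $\deg g$. Hence
$h_1,\ldots,h_k,\zeta$ are algebraically independent over the constants and
the earlier equations. We obtain a system of dimension $1$ with
$\deg\zeta\ge V^{V^2/400}$.

Give the generators of $K$ general values, and let $C$ be the smooth
completion of the solution curve. Call a point of $C$ \emph{special} if
$\zeta$ has a pole there whose order exceeds the pole order of every
$\eta_i$. We claim that there is exactly one special point, and that
$\zeta$ has a simple pole there.

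Since $f$ is birational, the functions $y_i=1/\xi_i$ and $s=1/\zeta$ are
birational coordinates on the space of $(t,\zeta)$. By (M), the point $y=0$
corresponds to a general value of $f$. So $f^{-1}$, and with it every
$\eta_i$, is regular at $y=0$. At a special point, \eqref{eq:homotopy}
forces every $\xi_i$ to have a pole. Such a point therefore lies over
$(y,s)=(0,0)$. After multiplication by $sy_i$, the equations
\eqref{eq:homotopy} read
\[
a_is+c_iy_i+sy_i\bigl(b_i\eta_i(y)-h_i\bigr)=0\qquad(1\le i\le k).
\]
Near the origin they define a single smooth branch, with parameter $s$ and
with $y_i=-(a_i/c_i)s+O(s^2)$. No $sy_i$ vanishes identically on this
branch, so it is a branch of the solution curve. On it, $\zeta$ has a
simple pole and the $\eta_i$ are regular. This proves the claim.

Finally, obtain $\varphi$ by applying (L) to $\eta_1,\ldots,\eta_k$, and
$\psi$ by applying (L) to $\varphi$ and $\zeta$. At each point of $C$, the
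pole order of a general affine combination is the largest pole order of its
terms. The polar divisor of $\psi$ is thus that of $\varphi$ plus the
special point, and it contains the polar divisor of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second inclusion is \eqref{eq:upper}. For the first, let $d$ be large,
and choose an admissible $V$ with
$(\log d)^{1/3}\le V<2^{12}(\log d)^{1/3}$. In
Proposition~\ref{prop:consecutive}, put $D_0=\deg\varphi$ and
$D_1=\deg\psi=D_0+1$. That proposition, together with \eqref{eq:closing}
and \eqref{eq:upper}, gives $\log D_1=\Theta(V^2\log V)$. Define $r$ by
\[
D_1^{r+2}\le d<D_1^{r+3}.
\]
Then $r=\Theta(V/\log V)$. In particular, $\log_2V\le r\le D_0$.

Start with a single linear unknown $w_0$ and no equations, so that
$\deg w_0=1$. For $i=1,\ldots,r$, attach a new copy of the system of
Proposition~\ref{prop:consecutive}, applying Lemma~\ref{lem:arithmetic}(2)
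to $w_{i-1}$ and $\varphi$. Let $w_i$ be the unknown $\psi$ of this copy.
The resulting system has size $O(rV^2)$. By induction on the number of
copies, the degrees in it are
\[
d_i:=\deg w_i=D_0^{r-i}D_1^i\qquad(0\le i\le r).
\]

Since $D_1\equiv1\pmod{D_0}$, we can choose integers
$a_r,\ldots,a_1\in[0,D_0)$ in turn so that $D_0^{r-i+1}$ divides
$d-\sum_{j\ge i}a_jd_j$ for each $i\ge1$. We have
$\sum_{j\ge1}a_jd_j\le rD_0D_1^r<d$. Therefore
\[
d=\sum_{i=0}^ra_id_i
\]
with an integer $a_0$ such that $0<a_0<D_1^3(1+1/D_0)^r<3D_1^3$. Thus each
$a_i$ has at most $J=O(V^2)$ digits $a_{il}$ in base $V$, and
\[
d=\sum_{l=0}^{J-1}V^l\sum_{i=0}^ra_{il}d_i.
\]

We evaluate this expression by the additions of
Lemma~\ref{lem:arithmetic}(1). First produce linear unknowns of all the
degrees $ad_i$ with $1\le a<V$ and $0\le i\le r$. This takes at most
$(r+1)V$ additions. Then use Horner's rule in $V$, omitting zero terms.
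Each of its $J$ steps takes $\log_2V$ doublings and at most $r+1$ further
additions. We reach a linear unknown of degree exactly $d$ in a system of
size
\[
O(rV^2)=O(V^3/\log V)=O(\log d/\log\log d).
\]
By \eqref{eq:closing} and Lemma~\ref{lem:completion}, there is a constant
$C_0$ such that $d\in\D(A_n)$ whenever $d$ is large and
$n\ge C_0\sqrt{\log d/\log\log d}$.

The finitely many smaller degrees occur in bounded rank, by
\cite[Theorem~1.1]{CLW} or by additions alone. If $c>0$ is small and $n$ is
large, it follows that $\D(A_{n-1})$ contains every $d\le n^{cn^2}$. Each
classical root system of rank $n$ has a Levi subsystem $A_{n-1}$, so the
first inclusion holds for large $n$. After decreasing $c$, we have
$n^{cn^2}<2$ for the remaining $n$, and $1\in\D(\Phi)$ always holds.

Conversely, $d\in\D(\Phi)$ implies $n^2\log(2n)\ge\log d$, and hence
$n=\Omega(\sqrt{\log d/\log\log d})$. This proves the last assertion.
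\end{proof}

\begin{remark}
The constant $c$ given by the proof is very small, and we do not determine
the best constant. For small $d$, the explicit rank $3d-1$ of \cite{CLW} is
lower than the rank used in the proof above.
\end{remark}

\section{Small ranks and Levi subgroups}\label{sec:small}

In this section, we prove Theorem~\ref{thm:classification}. We give
examples in the four minimal types, and then show that there is none in
type $A_3$.

\begin{proposition}\label{prop:examples}
There are dominant root sequences of degree $2$ in types $B_2$, $D_4$ and
$A_4$, and of degree $3$ in type $G_2$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the long simple root of $B_2$ or $G_2$, or the central
simple root of $D_4$. Let $\beta_1,\ldots,\beta_l$ be the other simple
roots. Let $\Psi_0$ be empty in type $B_2$, and let it consist of the
highest root otherwise. Then $U^-/U_{\Psi_0}=M\rtimes\mathbb G_a^l$, where
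$\mathbb G_a^l$ acts by translation on a space $M$ of polynomials in $l$
variables. In the three cases, $M$ consists of the polynomials of degree at
most $2$, those of degree at most $3$, and those of degree at most $1$ in
each of $y_1,y_2,y_3$. The root subgroups in $M$ are spanned by the
monomials, and $\alpha$ corresponds to the monomial of highest degree.

Let $\Gamma$ be a list of all but $l$ of these monomials, and consider the
sequence $(\beta_1,\ldots,\beta_l,\Gamma,\beta_1,\ldots,\beta_l)$. Its
fiber over an element with $M$-component $f$ is the set of translations
that move $f$ into the span of $\Gamma$. For $B_2$ and $G_2$, omit the
monomial $1$. The fiber then corresponds to the zeros of $f$, so the degree
is $2$ or $3$. For $D_4$, omit $y_1,y_2,y_3$. The fiber then corresponds to
the critical points of $f$. A translate of a general $f$ has the form
$ay_1y_2y_3+\sum b_iy_i+b_0$ with $ab_1b_2b_3\ne0$, and it has exactly two
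critical points. Now apply Lemma~\ref{lem:completion}.

For $A_4$, denote the values of the letters in \eqref{eq:A4} by
\[
a_1,\ f,\ b_1,\ a_2,\ c_1,\ b_2,\ d_1,\ e,\ c_2,\ d_2,
\]
and the product by $(g_{ij})$. The entries $g_{12},g_{23},g_{34},g_{45}$
are $a_1+a_2$, $b_1+b_2$, $c_1+c_2$, $d_1+d_2$, and
\[
a_2b_1=g_{12}g_{23}-g_{13},\quad
b_2c_1=g_{23}g_{34}-g_{24},\quad
c_2d_1=g_{34}g_{45}-g_{35}.
\]
For general values of these seven entries, all $a_i,b_i,c_i,d_i$ are
M\"obius functions of $a_1$. The entries $g_{14}$ and $g_{25}$ then
determine $e$ and $f$. Since $g_{14}=e+a_1g_{24}+a_2b_2c_2$, the last entry
is
\[
g_{15}=a_1g_{25}+(a_2b_2c_2+e)d_2=a_1g_{25}+(g_{14}-a_1g_{24})d_2.
\]
At $a_1=\infty$ we have $b_1=0$ and $c_2=g_{24}/g_{23}\ne0$, so $d_2$ is
finite there. For general $g_{14}$ and $g_{25}$, the function $g_{15}$ of
$a_1$ thus has exactly two poles, both simple: one at $a_1=\infty$, and one
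where $d_2=\infty$. Hence the degree is $2$.
\end{proof}

\begin{proposition}\label{prop:A3}
Every dominant root sequence of type $A_1$, $A_2$ or $A_3$ is birational.
\end{proposition}

\begin{proof}
Call a function of the values \emph{known} if it is a rational function of
the product. We must show that all values are known. Since general fibers
are finite, this holds as soon as the remaining equations are affine-linear
in the remaining values. By dominance, every simple root occurs. If it
occurs only once, then its value is known. Type $A_1$ is trivial. In type
$A_2$, one simple root occurs only once, and the equations are linear in
the other two values.

In type $A_3$, deleting the first row and column gives a homomorphism onto
the unitriangular group of type $A_2$. So at most three letters have the
form $(1,j)$. If there are three, then the other values are known by the
case $A_2$, and the first row is linear in these three. The same applies to
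the letters $(i,4)$. We may therefore assume that there are at most two
letters of each kind.

If $(1,2)$ and $(3,4)$ both occur once, then all entries are affine-linear
in the other values. If both occur twice, then all letters are simple
roots. The image then lies in the Schubert variety of the Demazure product
of the word. Dominance forces the word to be a reduced expression of the
longest element, and such a sequence is birational
\cite[Example~2]{FFL}.

By the diagram symmetry, the following case remains. The letter $(1,2)$
occurs twice, with values $a_1,a_2$. The letter $(3,4)$ occurs once, with
known value $c$. The letter $(2,4)$ occurs at most once, with value $e$; we
put $e=0$ if it is absent. The other $m$ letters are $(2,3)$. Let $y_h$ be
the sum of the first $h$ of their values, so that $y_0=0$ and $y_m$ are
known. Let $i\le j$ be the numbers of letters $(2,3)$ before the two
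letters $(1,2)$, and let $l$ be their number before $(3,4)$.

Use \eqref{eq:blocks} and \eqref{eq:R} with $X=\{1\}$, $Y=\{2,3\}$ and
$Z=\{4\}$. The row vectors are $a_1(1,-y_i)$ and $a_2(1,-y_j)$. The column
vectors are $c(y_l,1)^{\mathsf T}$ and $(e,0)^{\mathsf T}$. Their sums
$p=(p_1,p_2)$ and $q=(q_1,c)^{\mathsf T}$ are known, and
\[
p_1=a_1+a_2,\qquad -p_2=a_1y_i+a_2y_j,\qquad q_1=cy_l+e.
\]
Dominance means that $y_m,p_1,p_2,q_1,c,R$ are algebraically independent.

Suppose first that $(2,4)$ is absent, so that $m=3$. Then $y_l$ is known.
Since $R$ is neither $0$ nor $pq$, the letter $(3,4)$ lies between the two
letters $(1,2)$. Hence
\[
R=a_1c(y_l-y_i),\qquad pq-R=a_2c(y_l-y_j),
\]
and $i<l<j$. So $i=0$ or $j=3$, and one of the two formulas determines
$a_1$ and $a_2$. Then $y_i$ and $y_j$ are known as well. Both $y_1$ and
$y_2$ are among $y_i,y_l,y_j$, since otherwise the fibers would be
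infinite. Thus all values are known.

Suppose now that $(2,4)$ is present, so that $m=2$, and write $y=y_1$. If
$i=j$, then $p_2=-p_1y_i$, so $i=1$ and $y$ is known. Then $e$ is known,
and $R$ is affine-linear in $a_1$. If $(i,j)=(0,2)$, then $a_1$ and $a_2$
are known, and the equations are affine-linear in $y$ and $e$.

Reversing a word does not change its degree, so we may finally assume that
$(i,j)=(0,1)$. Then $a_2y=-p_2$, and it suffices to find $a_1$ or $y$. The
row vectors are $(a_1,0)$ and $p-(a_1,0)$. If $l\ne1$, then both column
vectors are known, and $R$ is affine-linear in $a_1$. If $l=1$, then the
letter $(3,4)$ contributes $a_1cy=c(p_1y+p_2)$ to $R$. The letter $(2,4)$
contributes $0$, $a_1e$ or $p_1e$, according to its position. Since
$e=q_1-cy$, we get respectively
\[
R=c(p_1y+p_2),\qquad R=a_1q_1,\qquad R=cp_2+p_1q_1.
\]
The first equation gives $y$, the second gives $a_1$, and the third
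contradicts dominance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The group $U^-$ is the direct product of the corresponding groups of the
simple factors. A dominant sequence is therefore a shuffle of dominant
sequences of the factors, and its degree is the product of their degrees.
Proposition~\ref{prop:A3} gives one implication. Every irreducible root
system other than $A_1$, $A_2$ and $A_3$ has a Levi subsystem of type
$B_2$, $G_2$, $A_4$ or $D_4$. The other implication thus follows from
Proposition~\ref{prop:examples} and Lemma~\ref{lem:completion}.
\end{proof}

\end{document}
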